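\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rank, girth and linear circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the non-zero entries of a complex matrix form a bipartite graph of girth $g$ and matching number $\nu$, then the matrix has rank at least $(1-4/g)\nu$, whatever the values of these entries. The error term is optimal up to a factor of two. As an application, we show that linear circuits of logarithmic girth need $\Omega(n\log n)$ wires to compute the Fourier transform of prime order $n$, or the Walsh--Hadamard transform, even when their depth and their coefficients are unrestricted.
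\end{abstract}
\maketitle

\section{Introduction}

A \emph{linear circuit} is an acyclic directed graph with $n$ sources, called inputs, and $n$ designated outputs, whose edges, called wires, are labelled by complex numbers. Each node other than an input computes the linear combination of its in-neighbours given by these labels, so that the circuit computes a linear map from $\CC^n$ to $\CC^n$. This paper is about what the shape of such a graph, and more generally the pattern of zeros in a system of linear equations, can tell us when nothing is known about the coefficients.

We consider two problems. The first concerns the Fourier matrix $F_n=(e^{2\pi i\,u\cdot v/p})_{u,v\in\FF_p^m}$, where $p$ is prime and $n=p^m$. This is the discrete Fourier transform of prime order when $m=1$, and the Walsh--Hadamard transform when $p=2$. The following question goes back to the work of Morgenstern~\cite{Mor} and Valiant~\cite{Val77} in the 1970s.

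\begin{problem}\label{p:circuit}
As $n\to\infty$, must every linear circuit for $F_n$ have $\omega(n)$ wires?
\end{problem}

To our knowledge, only linear lower bounds are known in general; see~\cite{LV}, for example. The classical superlinear bounds are of two kinds. Those of the first kind limit the numbers that may appear: Morgenstern~\cite{Mor} proved a bound of $\Omega(n\log n)$ when the coefficients are bounded, and Ailon~\cite{Ail} proved one for well-conditioned computations. Those of the second kind allow any coefficients but limit the graph, by asking that it have bounded depth~\cite{DDPW} or be planar~\cite{LT}, say. They use the fact that a circuit for the Fourier transform of prime order is a superconcentrator, meaning that any $k$ inputs are joined to any $k$ outputs by $k$ disjoint paths. This approach stops at expanders, from which one can build superconcentrators of linear size~\cite{Val76,Pip}.

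We do not resolve Problem~\ref{p:circuit} in full. We answer it for circuits with few short cycles, with no assumption on the depth or the coefficients. Cycles in a circuit are always understood to be cycles of the underlying undirected graph.

\begin{theorem}\label{t:circuit}
Let $n$ be a sufficiently large prime power, and let $r\in\NN$ satisfy $r\le(\log_2n)/4$. If some set of at most $n/16$ wires of a linear circuit for $F_n$ meets all its cycles of length at most $2r$, then the circuit has at least $(r+1)n/56$ wires.
\end{theorem}

In particular, a circuit of girth $g$ for $F_n$ has $\Omega(n\min\{g,\log n\})$ wires. Read in the other direction, the theorem says something about every circuit: if $F_n$ can be computed with $Cn$ wires for some constant $C$, then the circuit contains $\Omega(n/C)$ wire-disjoint cycles of length $O(C)$. Superconcentrators assembled from independent random expanders have far fewer short cycles than this, so Theorem~\ref{t:circuit} applies to graphs against which arguments based on disjoint paths are powerless.

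Our second problem is the source of this bound. The \emph{support} of a matrix $A$ is the bipartite graph in which row $i$ is joined to column $j$ when $A_{ij}\ne0$. Writing $\nu(A)$ for the size of a largest matching in the support, we have $\rank A\le\nu(A)$. Equality holds when the non-zero entries are generic, and also when the support is a forest. We ask how much can be lost when the support merely looks like a forest locally.

\begin{problem}\label{p:rank}
For even $g\ge6$, find the largest $\rho(g)$ such that
\[\rank A\ge\rho(g)\,\nu(A)\]
for every complex matrix $A$ whose support has girth at least $g$.
\end{problem}

The closest earlier results are the rank bounds for design matrices due to Barak, Dvir, Wigderson and Yehudayoff~\cite{BDWY} and to Dvir, Saraf and Wigderson~\cite{DSW}, extended to block matrices in~\cite{DGOS}. They give $\rank A\ge\nu(A)/2$ when the support is regular and has no $4$-cycles, but they gain nothing from larger girth. Spectral methods, as in L\"uck's approximation theorem~\cite{Luck} or the work of Bordenave, Lelarge and Salez~\cite{BLS}, do exploit a tree-like local structure, but they concern matrices whose entries are under control. Our main result determines $1-\rho(g)$ up to a factor of two for all $g$, and exactly for $g\le12$.

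\begin{theorem}\label{t:rank}
If the support of a complex matrix $A$ has no cycle of length at most $4r$, where $r\in\NN$, then
\[\rank A\ge\frac{r}{r+1}\,\nu(A).\]
Moreover, $1-4/g\le\rho(g)\le1-2/g$ for every even $g\ge6$, and
\[\rho(6)=\rho(8)=1/2\quad\text{and}\quad\rho(10)=\rho(12)=2/3.\]
\end{theorem}

No bound on the degrees is needed here, but the field matters. The incidence matrix of the Desarguesian plane of order $2^k$ has girth $6$ and matching number greater than $4^k$, while its rank over $\FF_2$ is $3^k+1$; see~\cite{GM}.

Our method also bounds the multiplicities of eigenvalues of weighted graphs.

\begin{theorem}\label{t:nullity}
Let $d\ge2$ and $r\in\NN$, and let $G$ be a $d$-regular graph on $n$ vertices with no cycle of length at most $2r$. Let $A$ be a complex matrix indexed by $V(G)$, with arbitrary diagonal, such that for $u\ne v$ we have $A_{uv}\ne0$ if and only if $uv\in E(G)$. Then $\dim\ker A\le dn/(r+1)$.
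\end{theorem}

The usual upper bound on this nullity is the zero forcing number of $G$~\cite{AIM}, which is at least the treewidth~\cite{Bar} and so is $\Omega(n)$ for expanders. For the Ramanujan graphs of~\cite{LPS} of any fixed degree, Theorem~\ref{t:nullity} gives $O(n/\log n)$ instead.

Section~\ref{s:prelim} contains some definitions and two lemmas about Hermitian forms. Theorems~\ref{t:rank} and~\ref{t:nullity} are proved in Section~\ref{s:rank}, and Theorem~\ref{t:circuit} in Section~\ref{s:circuit}. Section~\ref{s:conc} describes what is left open.

\section{Preliminaries}\label{s:prelim}

All graphs are finite, and all vector spaces are complex and finite-dimensional. We write $i\sim j$ for adjacency.

It will be convenient to let unknowns take vector values. Let $H$ be a bipartite graph with classes $I$ and $J$. A \emph{system} on $H$ consists of a vector space $E_j$ for each $j\in J$ and a subspace $V_i\subset\bigoplus_{j\sim i}E_j$ for each $i\in I$. A \emph{solution} is a vector $x\in\bigoplus_{j\in J}E_j$ with $(x_j)_{j\sim i}\in V_i$ for all $i\in I$. We say that the system has $\sum_j\dim E_j$ \emph{unknowns} and $\sum_i\codim V_i$ \emph{equations}.

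Given subspaces $U_j\subset E_j$, the corresponding \emph{restriction} is the system with spaces $U_j$ and subspaces $V_i\cap\bigoplus_{j\sim i}U_j$. A system satisfies \emph{Hall's condition} if each of its restrictions has at least as many equations as unknowns. This subspace form of the marriage condition is familiar from the study of partitioned matrices~\cite{IIM} and of sheaves on graphs~\cite{Fri}. It passes to restrictions, and it holds for any system whose only solution is zero.

A \emph{network} on a graph $G$ is a system on the vertex--edge incidence graph of $G$, with $I=V(G)$ and $J=E(G)$. If $G$ has no cycle of length at most $2r$, then its incidence graph has no cycle of length at most $4r$.

By a \emph{form} on a vector space we mean a positive semidefinite Hermitian form, regarded as a real-valued function of one vector. Forms are compared pointwise. For a form $w$ and a positive definite form $q$, we write $\tr_q w$ for the sum of the values of $w$ on a $q$-orthonormal basis. In matrix terms this is $\tr(q^{-1}w)$, so it is linear in $w$ and non-increasing in $q$. We fix a reference inner product on each space and denote its form by $\one$.

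Suppose that a subspace $V\subset E_1\oplus\dots\oplus E_d$ projects onto every summand. Given a tuple $z=(z_1,\dots,z_d)$ of forms on the summands, define
\begin{equation}\label{e:star}
z_j^*(\xi)=\min\Bigl\{\sum_{k\ne j}z_k(v_k):v\in V,\ v_j=\xi\Bigr\}\qquad(\xi\in E_j).
\end{equation}
The function $z_j^*$ is a generalised Schur complement, and hence a form on $E_j$. It is non-decreasing in $z$, and it is continuous in $z$ on the set of positive definite tuples. Exchanging two infima shows that $(z+\delta\one)_j^*$ decreases to $z_j^*$ as $\delta$ decreases to $0$. The next lemma recovers the number of equations from these forms.

\begin{lemma}\label{l:trace}
If $z_1,\dots,z_d$ are positive definite, then $\sum_j\tr_{z_j+z_j^*}z_j^*=\codim V$.
\end{lemma}
\begin{proof}
Give $V$ the squared norm $\sum_kz_k(v_k)$. The quotient norm that this induces on $E_j$ is given by $z_j+z_j^*$. Choosing an orthonormal basis of $V$ that extends one of the kernel of the projection to $E_j$, we see that the form $v\mapsto z_j(v_j)$ has trace $\tr_{z_j+z_j^*}z_j$ on $V$. These $d$ forms add up to the squared norm, so $\sum_j\tr_{z_j+z_j^*}z_j=\dim V$. Now subtract both sides from $\sum_j\dim E_j$.
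\end{proof}

We also need the standard fact that a subspace all of whose vectors are well spread has small dimension.

\begin{lemma}\label{l:spread}
Let $W$ be a subspace of an orthogonal direct sum $E=\bigoplus_jE_j$ of inner product spaces. If $\|w_j\|^2\le\kappa\|w\|^2$ for all $w\in W$ and all $j$, then $\dim W\le\kappa\dim E$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto $W$. For a unit vector $\xi\in E_j$, we have $|\langle w,\xi\rangle|^2\le\kappa\|w\|^2$ for all $w\in W$, whence $\|P\xi\|^2\le\kappa$. Summing over orthonormal bases of the summands gives $\tr P\le\kappa\dim E$.
\end{proof}

\section{Rank}\label{s:rank}

All three of our theorems rest on the following statement.

\begin{proposition}\label{p:main}
Let $H$ be a bipartite graph with no cycle of length at most $4r$. If a system on $H$ has $N$ unknowns and satisfies Hall's condition, then its solutions form a space of dimension at most $N/(r+1)$.
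\end{proposition}

The plan is to find a way of measuring size under which no solution can fade out: whatever weight it has at one vertex, it must have again on each of the next $r$ spheres of even radius around that vertex. Large girth keeps these spheres apart, and then Lemma~\ref{l:spread} applies.

The idea of bounding rank by first choosing good norms comes from~\cite{BDWY}, where it is carried out by matrix scaling, and the spreading of eigenvectors on unweighted regular graphs of large girth is the subject of~\cite{BL,GS}. Our norms come from the update rule of Gaussian belief propagation, whose scalar fixed points also appear in the theory of the Bethe permanent~\cite{Von}. We find them by a perturbation argument that is standard in non-linear Perron--Frobenius theory~\cite{LN}.

\begin{proof}[Proof of Proposition~\ref{p:main}]
We use induction on $N$, there being nothing to prove when $N=0$. Suppose that for some edge $ij$, the projection of $V_i$ to $E_j$ is a proper subspace. Restricting $E_j$ to this subspace lowers $N$ and loses no solutions, so we are done by induction. We may therefore assume that each $V_i$ projects onto $E_j$ for all $j\sim i$.

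We consider families $z=(z_{ij})$ that have one form $z_{ij}$ on $E_j$ for each edge $ij$ of $H$. Applying~\eqref{e:star} to $V_i$ and the tuple $(z_{ij})_{j\sim i}$ produces forms $z_{ij}^*$ on $E_j$, and we define a new family $T(z)$ by
\[T(z)_{ij}=\sum_{h\sim j,\ h\ne i}z_{hj}^*.\]

\begin{claim}\label{c:fixed}
There is a non-zero family $z$ with $z\le T(z)$.
\end{claim}
\begin{proof}
Let $\mathcal K$ be the set of families with $\sum_{ij}\tr_\one z_{ij}=1$. This set is compact and convex. It is non-empty because $N>0$ and, by Hall's condition, every $j$ with $E_j\ne0$ has a neighbour.

Fix $\varepsilon>0$, and send each $z\in\mathcal K$ to the positive multiple of $T(z+\varepsilon\one)+\varepsilon\one$ that lies in $\mathcal K$. This map is continuous, so Brouwer's theorem provides $z^\varepsilon\in\mathcal K$ and $\lambda>0$ with
\[\lambda z^\varepsilon=T(w)+\varepsilon\one,\quad\text{where } w=z^\varepsilon+\varepsilon\one.\]

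We show that $\lambda>1$. If not, then $w\ge z^\varepsilon\ge T(w)+\varepsilon\one$. Writing $q_j=\sum_{i\sim j}w_{ij}^*$, we get $w_{ij}+w_{ij}^*\ge q_j+\varepsilon\one$ for every edge $ij$. Lemma~\ref{l:trace} then gives
\[\sum_i\codim V_i=\sum_{ij}\tr_{w_{ij}+w_{ij}^*}w_{ij}^*\le\sum_j\tr_{q_j+\varepsilon\one}q_j<\sum_j\dim E_j,\]
contrary to Hall's condition.

It follows that $z^\varepsilon\le T(z^\varepsilon+\varepsilon\one)+\varepsilon\one$. Let $\varepsilon\to0$ along a sequence for which $z^\varepsilon$ converges, to $z\in\mathcal K$ say. For any fixed $\delta>0$, we eventually have $z^\varepsilon+\varepsilon\one\le z+\delta\one$, so $z\le T(z+\delta\one)$ by monotonicity. Letting $\delta\to0$ proves the claim.
\end{proof}

Fix a family $z$ as in Claim~\ref{c:fixed}, and put $Y_j=\sum_{i\sim j}z_{ij}^*$. Since $Y_j\ge T(z)_{ij}\ge z_{ij}$, the forms $Y_j$ are not all zero.

\begin{claim}\label{c:spread}
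Every solution $x$ satisfies $(r+1)Y_j(x_j)\le\sum_{k\in J}Y_k(x_k)$ for all $j\in J$.
\end{claim}
\begin{proof}
For any edge $ij$, the vector $(x_k)_{k\sim i}$ is a candidate in the minimum that defines $z_{ij}^*(x_j)$. Together with $z\le T(z)$, this gives
\begin{equation}\label{e:step}
z_{ij}^*(x_j)\le\sum_{k\sim i,\ k\ne j}z_{ik}(x_k)\le\sum_{k\sim i,\ k\ne j}\ \sum_{h\sim k,\ h\ne i}z_{hk}^*(x_k).
\end{equation}

Now fix $j$, and let $S_t$ be the sum of $z_{i_tj_t}^*(x_{j_t})$ over all non-backtracking walks $j_0i_0j_1i_1\dots j_ti_t$ in $H$ with $j_0=j$. Then $S_0=Y_j(x_j)$, and~\eqref{e:step} says that $S_t\le S_{t+1}$. Summing first over $i_t$, we also see that $S_t$ is at most the sum of $Y_{j_t}(x_{j_t})$ over the non-backtracking walks $j_0i_0\dots j_t$ of length $2t$ that start at $j$.

If two different non-backtracking walks from $j$ of length at most $2r$ had the same endpoint, then their union would contain a cycle of length at most $4r$. So the endpoints are all different, and
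\[(r+1)S_0\le S_0+S_1+\dots+S_r\le\sum_{k\in J}Y_k(x_k).\qedhere\]
\end{proof}

Let $U_j\subset E_j$ be the subspace on which $Y_j$ vanishes, and let $N'=\sum_j\dim U_j$, so that $N'<N$. The forms $Y_j$ turn $\bigoplus_jE_j/U_j$ into an inner product space of dimension $N-N'$. By Claim~\ref{c:spread} and Lemma~\ref{l:spread}, the image of the solution space in this quotient has dimension at most $(N-N')/(r+1)$. The solutions that map to zero are exactly the solutions of the restriction to the subspaces $U_j$, and by induction these form a space of dimension at most $N'/(r+1)$. Adding the two bounds finishes the proof.
\end{proof}

Theorem~\ref{t:rank} is the case in which every $E_j$ is one-dimensional.

\begin{proof}[Proof of Theorem~\ref{t:rank}]
Let $B$ be the submatrix formed by the $\nu=\nu(A)$ columns covered by some largest matching, and regard $Bx=0$ as a system on the support of $B$ with $E_j=\CC$ for all $j$. A restriction amounts to a choice of a set of columns, and its equations correspond to the rows adjacent to this set. The matching therefore guarantees Hall's condition. By Proposition~\ref{p:main}, we have $\rank A\ge\rank B\ge\nu-\nu/(r+1)$.

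Taking $r=\lceil g/4\rceil-1$ gives $\rho(g)\ge1-1/\lceil g/4\rceil$, which implies all the stated lower bounds. For the upper bounds, note first that a cycle of length $g$ is the support of a singular square matrix of order $g/2$, so $\rho(g)\le1-2/g$. Next, for every prime power $q$, there are a generalised quadrangle and a generalised hexagon of order $(q,q)$. Their incidence graphs are regular, and so have perfect matchings, and their girths are $8$ and $12$. The nullities of their incidence matrices, as fractions of the number of points, are $q/(2q+2)$ and $q/(3q+3)$ respectively; see~\cite[Section~6.5]{BCN}. Letting $q\to\infty$ gives $\rho(8)\le1/2$ and $\rho(12)\le2/3$, and it remains only to observe that $\rho$ is non-decreasing.
\end{proof}

In Theorem~\ref{t:nullity}, the diagonal entries create $4$-cycles in the support. We get around this by using two-dimensional unknowns.

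\begin{proof}[Proof of Theorem~\ref{t:nullity}]
We define a network on $G$. For an edge $e=uv$, let $E_e$ be the space of functions from $\{u,v\}$ to $\CC$. For a vertex $v$, let $V_v$ consist of the tuples $(x|_e)_{e\ni v}$, where $x$ is a function on the closed neighbourhood of $v$ with $\sum_uA_{vu}x(u)=0$. This network has $dn$ unknowns, and its solution space is isomorphic to $\ker A$. By Proposition~\ref{p:main}, it suffices to check Hall's condition.

Take subspaces $U_e\subset E_e$, and put $V_v'=V_v\cap\bigoplus_{e\ni v}U_e$. The restriction has $2\sum_e\dim U_e-\sum_v\dim V_v'$ equations, so we must show that
\begin{equation}\label{e:hall}
\sum_v\dim V_v'\le\sum_e\dim U_e.
\end{equation}

Say that a neighbour $u$ of $v$ is \emph{loose at $v$} if $U_{uv}$ contains the indicator function of $u$, and let $b_v$ be the number of neighbours that are loose at $v$. Let $D$ be the number of edges $e$ for which $U_e$ is a line containing neither indicator function. Then $\sum_e\dim U_e=\sum_vb_v+D$. Say also that $v$ is \emph{pinned} if there is an edge $e\ni v$ such that every function in $U_e$ vanishes at $v$.

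An element of $V_v'$ is determined by its value at $v$, which is zero if $v$ is pinned, and by its values at the neighbours that are loose at $v$. If $b_v>0$, then the equation at $v$ determines one of the latter values from the rest, since $A_{vu}\ne0$ for all $u\sim v$. Let $P$ be the set of unpinned vertices with $b_v=0$, and $Q$ the set of pinned vertices with $b_v>0$. We have just seen that
\[\sum_v\dim V_v'\le\sum_vb_v+|P|-|Q|.\]

Finally, if $v\in P$ and $u\sim v$, then $U_{uv}$ is a line whose non-zero elements do not vanish at $v$. Either the edge $uv$ is counted by $D$, or this line is spanned by the indicator function of $v$, in which case $u\in Q$. Counting the edges at the vertices of $P$ gives $d|P|\le2D+d|Q|$. As $d\ge2$, we obtain $|P|-|Q|\le D$, and~\eqref{e:hall} follows.
\end{proof}

\section{Circuits}\label{s:circuit}

We prove Theorem~\ref{t:circuit} in a more general model, where edges may carry vectors and vertices may do any linear processing free of charge. Consider a network on a graph that has, besides its ordinary edges, $2n$ \emph{terminals}: these are edges with only one end, and each has $E_e=\CC$. Half of them are inputs and half are outputs, both indexed by $\FF_p^m$, and they count towards degrees and unknowns. The network \emph{computes} $F_n$ if, for every $x\in\CC^n$, exactly one solution takes the values $x$ on the inputs, and this solution takes the values $F_nx$ on the outputs.

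\begin{proposition}\label{p:network}
Let $n$ be a sufficiently large prime power, and let $\Delta\ge3$ and $r\in\NN$ satisfy $(\Delta-1)^{2r}\le\sqrt n$. Suppose that a network of maximum degree at most $\Delta$ computes $F_n$, and that some set $S$ of edges with $\sum_{e\in S}\dim E_e\le n/16$ meets all its cycles of length at most $2r$. Then the network has at least $(r+1)n/8$ unknowns.
\end{proposition}

The proof exploits the fact that transforming the rows of a square array commutes with transforming its columns. Asking that the two orders give the same answer imposes $n^2$ equations, all of them redundant. Using the symmetries of $F_n$, we arrange for the resulting system to have few short cycles, and Proposition~\ref{p:main} then shows that so much redundancy requires many unknowns.

\begin{proof}
Write $F=F_n$, noting that $F$ is symmetric and invertible, and let $N$ be the number of unknowns of the given network.

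Given $M\in\mathrm{GL}_m(\FF_p)$ and $a,b\in\FF_p^m$, let $\pi(u)=Mu+a$ and $\sigma(v)=(M^{-1})^{\mathsf T}v+b$. Since
\[\pi(u)\cdot\sigma(v)=u\cdot v+\pi(u)\cdot b+a\cdot(M^{-1})^{\mathsf T}v,\]
there are non-zero scalars $\alpha_u$ and $\beta_v$ with $F_{\sigma(v),\pi(u)}=\beta_vF_{v,u}\alpha_u$ for all $u$ and $v$. Hence, if we rename input $u$ as $\pi(u)$ and output $v$ as $\sigma(v)$, and absorb these scalars into the subspaces at the ends of the terminals, then we get another network that computes $F$. A \emph{random copy} is a network obtained in this way with $M$, $a$ and $b$ independent and uniform. It has the following property.
\begin{enumerate}[$(\ast)$]
\item Conditional on the new name of one terminal, any other terminal receives any specified name with probability at most $1/(n-1)$.
\end{enumerate}
For two inputs or two outputs, this holds because the affine group is doubly transitive. For an input and an output, it holds because $a$ and $b$ are independent and uniform.

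Take four $n\times n$ arrays $X$, $Y$, $Z$ and $W$ of unknowns, and $4n$ independent random copies. We use $n$ copies for each of the relations
\[Y=FX,\qquad Z=XF,\qquad W=YF,\qquad W=FZ,\]
taking one copy per column for the first and last relations, and one per row for the other two. Every entry of every array is then a terminal of exactly two copies, one for a row and one for a column. We merge these two terminals into an ordinary edge, which we call a \emph{link}. The result is a network $\mathcal N$ with $4n^2$ links and at most $4nN$ unknowns, in which any two copies share at most one link. Each choice of $X$ extends to exactly one solution, so the solution space of $\mathcal N$ has dimension $n^2$.

\begin{claim}\label{c:hall}
The network $\mathcal N$ satisfies Hall's condition.
\end{claim}
\begin{proof}
Rescale the outputs of the last $n$ copies so that they impose the relation $W=2FZ$ instead. This multiplies some coordinates of some of the subspaces $V_v$ by $2$, and these coordinates all belong to one-dimensional edges, so it changes the number of equations in no restriction. Any solution of the modified network satisfies $FXF=2FXF$, so it has $X=0$, and therefore vanishes everywhere. Thus the modified network satisfies Hall's condition, and so does $\mathcal N$.
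\end{proof}

\begin{claim}\label{c:cycles}
Each link lies on a cycle of length at most $2r$ with probability at most $1/16$.
\end{claim}
\begin{proof}
Fix a link and a direction along it. Fix also an ordering of the edges at each vertex of the original network. A word in $\{1,\dots,\Delta-1\}^{2r}$ then prescribes a walk that begins by crossing our link: on reaching a vertex, the next letter says by which of the other edges to leave. We stop the walk if the prescribed edge does not exist or has already been used. If our link lies on a cycle of length at most $2r$, then one of these walks crosses a link into a copy that it has visited before, where the copy containing the starting vertex counts as visited.

Fix a word, and reveal the random names in each copy only when the walk enters it. Suppose that the walk has just entered a copy $K$ that it has not visited before, and condition on the terminal of the original network through which it entered. Its route inside $K$ is then determined. If it leaves $K$, then it does so through a specific terminal, different from the one by which it came. At most $2r$ other copies have been visited, and each shares at most one link with $K$. So by $(\ast)$, the probability that the walk passes from $K$ to one of them is at most $2r/(n-1)$.

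The walk enters and leaves at most $2r$ copies. By a union bound over these copies and over the words, the probability in question is at most
\[(\Delta-1)^{2r}\,\frac{4r^2}{n-1}\le\frac{\sqrt n\,(\log_2n)^2}{4(n-1)},\]
which is less than $1/16$ for large $n$.
\end{proof}

By Claim~\ref{c:cycles}, we may fix an outcome in which at most $n^2/4$ links lie on cycles of length at most $2r$. Restrict $\mathcal N$ by setting $U_e=0$ on these links and on the edges of $S$ in all $4n$ copies, and then remove all these edges from the graph. This removes at most $n^2/4+4n\cdot n/16=n^2/2$ unknowns, so the solution space still has dimension at least $n^2/2$. The remaining network has no cycle of length at most $2r$, and it satisfies Hall's condition by Claim~\ref{c:hall}. Proposition~\ref{p:main} now gives
\[\frac{n^2}{2}\le\frac{4nN}{r+1},\]
that is, $N\ge(r+1)n/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:circuit}]
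Suppose that the circuit has $s$ wires. Its outputs are $n$ distinct nodes, none of which is an input, so $s\ge n$.

Attach an incoming terminal to each input and an outgoing terminal to each output. Then replace every node by a path that has one vertex for each wire or terminal at that node, with the incoming ones placed first. Each wire carries the value of its tail. The edges of each path carry the successive partial sums of the linear combination computed by the node, and after that the value of the node itself. These rules are linear conditions at the individual vertices, and they define a network of maximum degree at most $3$ that computes $F_n$.

This network has $s$ wires, $2n$ terminals and fewer than $2s+2n$ path edges, all one-dimensional, so it has at most $3s+4n\le7s$ unknowns. Contracting the paths turns any cycle of the network into a closed trail of the circuit, and this trail contains a cycle that is no longer than the original one. Hence the given set of wires meets all cycles of length at most $2r$ in the network. Since $2^{2r}\le\sqrt n$, Proposition~\ref{p:network} applies with $\Delta=3$ and gives $7s\ge(r+1)n/8$.
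\end{proof}

\section{Conclusion}\label{s:conc}

The main question we leave open is Problem~\ref{p:circuit} for circuits with many short cycles. The forms of Claim~\ref{c:fixed} exist regardless of the girth. The difficulty lies in Claim~\ref{c:spread}: once many short walks share an endpoint, the same weight is counted many times, and a solution may fade out after all. Proposition~\ref{p:network} tolerates short cycles that can be hidden inside vertices of moderate degree, but we do not know how to treat a circuit whose short cycles overlap as they do in, say, a Cartesian product of two expanders.

Turning to Problem~\ref{p:rank}, Theorem~\ref{t:rank} places $g(1-\rho(g))$ between $2$ and $4$, and it would be good to know whether this quantity converges. The examples that make our bound sharp for $g\le12$ have no analogues of larger girth, so we would not venture a guess at the limit. Finally, although Theorem~\ref{t:rank} fails in positive characteristic, one may ask whether for all $d$ and $r$ it holds, up to a small error, for supports of maximum degree $d$ over every field whose characteristic is large in terms of $d$ and $r$ alone. Our proof relies on positivity throughout and says nothing about this.

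\end{document}
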